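\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Parts}{Parts}
\DeclareMathOperator{\Parks}{Parks}
\DeclareMathOperator{\Marks}{Marks}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rA}{\mathring{A}}
\newcommand{\rF}{\mathring{F}}
\newcommand{\rM}{\mathring{M}}
\newcommand{\rchi}{\mathring{\chi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introprop}{Proposition}
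\title{On the marks of products of power operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cornelius, Dominguez, Mehrle, Modi, Rose, and Stapleton showed that an additive map of Burnside rings $A(H)\to A(G)$ induces a map between certain subrings $\rA(H,n)\subseteq A(H\wr\Sigma_n)$ and $\rA(G,n)\subseteq A(G\wr\Sigma_n)$, and they computed its effect on characters. We give a short proof of their theorem. A weighted count of fixed tuples expresses the marks of a product of power operations as a product of power sums, and the theorem follows by multiplying out that product. We also give short proofs of the universal property and the character theory on which the statement rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $X_1,\dots,X_s$ be finite $G$-sets. Sorting tuples by the number of entries they have in each $X_i$ gives a decomposition of $G\wr\Sigma_n$-sets
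\begin{equation}\label{eq:sort}
(X_1\amalg\dots\amalg X_s)^{\times n}\cong\coprod_{a_1+\dots+a_s=n}X_1^{\times a_1}\star\dots\star X_s^{\times a_s},
\end{equation}
where $\star$ is the transfer product. We show that one count of fixed points in \eqref{eq:sort} is enough to prove the main theorem of \cite{CDMMRS}.

To describe the theorem, let $\P_n\colon A(G)\to A(G\wr\Sigma_n)$ be the total power operation, which extends $X\mapsto X^{\times n}$. Let $\rA(G,n)$ be the span of the transitive $G\wr\Sigma_n$-sets that occur in some $\P_n(x)$. A decorated partition of $n$ is a formal sum $\sum_j([K_j],m_j)$, where the $[K_j]$ are conjugacy classes of subgroups of $G$ and the $m_j$ are positive integers with sum $n$. A subgroup $S\subseteq G\wr\Sigma_n$ determines a decorated partition $\beta(S)$ with one part for each of its orbits on $\{1,\dots,n\}$. Writing $\chi$ for the marks homomorphism, our count reads as follows.

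\begin{introprop}[Proposition \ref{prop:count}]
If $x_1,\dots,x_s\in A(G)$ and $\beta(S)=\sum_{j=1}^r([K_j],m_j)$, then
\[
\sum_{a_1+\dots+a_s=n}\chi\big(\P_{a_1}(x_1)\star\dots\star\P_{a_s}(x_s)\big)(S)\;t_1^{a_1}\cdots t_s^{a_s}
=\prod_{j=1}^r\sum_{i=1}^s\chi(x_i)(K_j)\,t_i^{m_j}.
\]
\end{introprop}

The products of power operations on the left span $\rA(G,n)$. The right side depends only on $\beta(S)$, so elements of $\rA(G,n)$ have characters that are functions on decorated partitions. Moreover, each factor on the right is \emph{linear} in $(x_1,\dots,x_s)$. An additive map of Burnside rings therefore acts on these characters one part at a time, and this is the main theorem.

\begin{introtheorem}[Theorem \ref{thm:main}; {\cite[Theorem 14.2]{CDMMRS}}]
Let $F\colon A(H)\to A(G)$ be any additive map, with matrix $M$ on marks. On rational characters, the induced map $\rF\colon\rA(H,n)\to\rA(G,n)$ is given by
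\[
\rF(f)\Big(\sum_{j=1}^r([K_j],m_j)\Big)=\sum_{[L_1],\dots,[L_r]\in\Conj(H)}M^{K_1}_{L_1}\cdots M^{K_r}_{L_r}\;f\Big(\sum_{j=1}^r([L_j],m_j)\Big).
\]
\end{introtheorem}

We assume no result of \cite{CDMMRS}. In particular, we
\begin{enumerate}
\item identify a basis of $\rA(G,n)$ and prove the universal property that defines $\rF$ (Section \ref{sec:ring});
\item construct the character map, its pullback square, and the character of $\P_n$ (Section \ref{sec:char});
\item check that this character map is the one defined in \cite{CDMMRS} (Section \ref{sec:star});
\item deduce their orbit counting formula and their extension of the Frobenius--Wielandt map (Section \ref{sec:cases}).
\end{enumerate}
These statements, and the objects in them, are due to \cite{CDMMRS}. Our contribution is the route to them.

The original proof, which is the only one we know of, first puts a graded ring structure on functions on decorated partitions. It then uses a calculus of decorated compositions to verify that the proposed formula for $\rF$ respects both this product and the power operations. A separate argument relates the characters to marks, by enlarging each $S$ to a generalized Young subgroup and proving that $\beta^*$ is multiplicative. The proof below derives the formula instead of verifying it, and uses none of these steps. The product on characters appears only after the theorem, for the comparison in (3).

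The count itself has a long history. When $G$ is trivial and each $x_i=1$, it is Frobenius's formula for the permutation characters of Young subgroups \cite{Frobenius}, and the use of weights is familiar from P\'olya \cite{Polya}. See \cite[Chapter I, \S7 and Appendix B]{Macdonald} for the ordinary character theory of symmetric groups and wreath products. The case $s=1$ is \cite[Corollary 13.8]{CDMMRS}. For transitive $x_i$, a coefficientwise form appears as \cite[Corollary 12.6]{CDMMRS}, where it is a consequence of the ring structure on characters. We prove it first, and for virtual $x_i$. The passage to virtual sets by polynomiality follows Dress \cite{Dress}. Finally, Mehrle, Rose, and Stapleton \cite{MRS} have recently developed a general theory in which power operations acquire logarithms in rings of class functions related to divided powers. That theory is close in subject to Section \ref{sec:star}, but we need neither logarithms nor divided powers.

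\section{Background and notation}

All groups and all sets acted upon are finite. We write $[n]=\{1,\dots,n\}$, and we use the same symbol for a $G$-set and its class in the Burnside ring.

\subsection{Burnside rings and marks}
Let $\Conj(G)$ be the set of conjugacy classes of subgroups of $G$. The Burnside ring $A(G)$ has a canonical $\Z$-basis consisting of the $G/K$ for $[K]\in\Conj(G)$. Let $\Marks(G)$ be the ring of functions $\Conj(G)\to\Z$. By Burnside's theorem \cite[Chapter 1]{tomDieck}, the ring map
\[
\chi\colon A(G)\to\Marks(G),\qquad \chi(X)(K)=|X^K|,
\]
is injective and becomes an isomorphism after tensoring with $\Q$. Hence an additive map $F\colon A(H)\to A(G)$ has a unique rational matrix $M$ such that
\begin{equation}\label{eq:M}
\chi(Fx)(K)=\sum_{[L]\in\Conj(H)}M^K_L\,\chi(x)(L)\qquad\text{for all }x\in A(H),\ [K]\in\Conj(G).
\end{equation}

\subsection{Wreath products}
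The group $G\wr\Sigma_n=G^{\times n}\rtimes\Sigma_n$ acts on $[n]$ through $\Sigma_n$. For a $G$-set $X$, it acts on $X\times[n]$ by
\[
(\bar g,\sigma)(z,v)=(\bar g_{\sigma(v)}z,\ \sigma(v)).
\]
We view $X^{\times n}$ as the set of sections of the projection $X\times[n]\to[n]$. This gives the usual action on tuples, and a tuple is fixed by a subgroup $S$ exactly when it is an $S$-equivariant section.

\subsection{Transfer products}
Given $G\wr\Sigma_{a_i}$-sets $Y_i$ with $\sum_i a_i=n$, let $Y_1\star\dots\star Y_s$ be the set induced from $\prod_iY_i$ along the block inclusion $\prod_iG\wr\Sigma_{a_i}\subseteq G\wr\Sigma_n$. This makes $A(G\wr\Sigma)=\bigoplus_{n\ge0}A(G\wr\Sigma_n)$ a commutative graded ring.

To see \eqref{eq:sort}, consider the tuples having $a_i$ entries in $X_i$ for each $i$. Recording the positions of these entries is an equivariant map to the transitive set of ordered decompositions of $[n]$ into blocks of sizes $a_1,\dots,a_s$. The standard decomposition has stabilizer $\prod_iG\wr\Sigma_{a_i}$ and fiber $\prod_iX_i^{\times a_i}$, so these tuples form $X_1^{\times a_1}\star\dots\star X_s^{\times a_s}$.

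\subsection{Power operations}
Let $B$ be an abelian group and $R$ a commutative graded ring. Functions $P_n\colon B\to R_n$, $n\ge0$, form a \emph{family of power operations} if $x\mapsto P(x;t)=\sum_nP_n(x)t^n$ is a homomorphism from $B$ to the multiplicative group $1+tR[[t]]$.

By \eqref{eq:sort}, the assignment $X\mapsto\sum_nX^{\times n}t^n$ takes disjoint unions to $\star$-products. It therefore extends uniquely to a family of power operations $\P_n\colon A(G)\to A(G\wr\Sigma_n)$. For $x=\sum_{[K]}c_K\,G/K$ with $c_K\in\Z$, the binomial series gives
\begin{equation}\label{eq:binom}
\P(x;t)=\prod_{[K]}\ \sum_{k\ge0}\binom{c_K}{k}\big(\P(G/K;t)-1\big)^{k},
\end{equation}
with all products taken using $\star$. Only terms with $k\le n$ affect the coefficient of $t^n$. Thus $\P_n(x)$ lies in the subring generated by the $\P_m(G/K)$, and its coordinates in the canonical basis are polynomials in the $c_K$ with rational coefficients.

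\subsection{Decorated partitions}
Let $\Parts(G,n)$ be the set of unordered formal sums $\kappa=\sum_{j=1}^r([K_j],m_j)$ with $[K_j]\in\Conj(G)$, $m_j\ge1$, and $\sum_jm_j=n$. Following \cite{CDMMRS}, we write $\Parks(G,n)$ and $\Parks(G,n,\Q)$ for the rings of integer and rational valued functions on $\Parts(G,n)$.

\section{Fixed points of products of powers}\label{sec:count}

This section contains the count on which the character theory rests.

Let $S\subseteq G\wr\Sigma_n$ be a subgroup and let $v\in[n]$. The stabilizer of $v$ in $S$ acts on the fiber $X\times\{v\}$ through the homomorphism $(\bar g,\sigma)\mapsto\bar g_v$. Let $S_v\subseteq G$ be the image of this homomorphism.

\begin{definition}
Choose representatives $v_1,\dots,v_r$ for the $S$-orbits on $[n]$, and set
\[
\beta(S)=\sum_{j=1}^r\big([S_{v_j}],\,|Sv_j|\big)\in\Parts(G,n).
\]
\end{definition}

Any $\gamma=(\bar g,\sigma)\in G\wr\Sigma_n$ carries $S$-orbits to $\gamma S\gamma^{-1}$-orbits, and
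$(\gamma S\gamma^{-1})_{\sigma(v)}=\bar g_{\sigma(v)}S_v\,\bar g_{\sigma(v)}^{-1}$.
Taking $\gamma\in S$ shows that $\beta(S)$ does not depend on the representatives. Taking $\gamma$ arbitrary shows that it depends only on the conjugacy class of $S$.

\begin{definition}
For a list $\bx=(x_1,\dots,x_s)$ of elements of $A(G)$ and variables $t_1,\dots,t_s$, set
\begin{align*}
E_n(\bx)&=\sum_{a_1+\dots+a_s=n}\P_{a_1}(x_1)\star\dots\star\P_{a_s}(x_s)\;t_1^{a_1}\cdots t_s^{a_s},\\
p_{\bx}(K,m)&=\sum_{i=1}^s\chi(x_i)(K)\,t_i^m.
\end{align*}
Additive maps are applied to polynomials in the $t_i$ coefficientwise.
\end{definition}

\begin{proposition}\label{prop:count}
If $\beta(S)=\sum_{j=1}^r([K_j],m_j)$, then
\[
\chi(E_n(\bx))(S)=\prod_{j=1}^rp_{\bx}(K_j,m_j).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:binom}, both sides are polynomial in the coordinates of $x_1,\dots,x_s$. A polynomial is determined by its values at nonnegative integer points, so we may assume that each $x_i$ is a $G$-set $X_i$. Put $X=X_1\amalg\dots\amalg X_s$, give the points of $X_i$ weight $t_i$, and give a tuple the product of the weights of its entries. By \eqref{eq:sort}, the left side is the total weight of the $S$-fixed tuples in $X^{\times n}$.

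Such a tuple is an equivariant section of $X\times[n]\to[n]$, and can be chosen independently over each orbit. Over the orbit $Sv_j$, it is determined by its value at $v_j$. This value may be any point fixed by the stabilizer of $v_j$, that is, any point of $X^{K_j}$, where we take $K_j=S_{v_j}$. If the point lies in $X_i$, then so do all $m_j$ entries over the orbit, since they are $G$-translates of it. The orbit therefore contributes the factor $\sum_i|X_i^{K_j}|\,t_i^{m_j}$.
\end{proof}

\section{The graded ring $\rA(G)$}\label{sec:ring}

We next find a basis of $\rA(G,n)$ and use it to define $\rF$.

\begin{definition}
Let $\rA(G,n)\subseteq A(G\wr\Sigma_n)$ be the span of the canonical basis elements that have nonzero coefficient in $\P_n(x)$ for some $x\in A(G)$, and let $\rA(G)=\bigoplus_n\rA(G,n)$. For $\kappa=\sum_{j=1}^r([K_j],m_j)$, set
\[
b_\kappa=\P_{m_1}(G/K_1)\star\dots\star\P_{m_r}(G/K_r).
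\]
\end{definition}

\begin{proposition}\label{prop:basis}
The $b_\kappa$ for $\kappa\in\Parts(G,n)$ are distinct canonical basis elements, and they span $\rA(G,n)$. Consequently $\rA(G)$ is a graded subring of $A(G\wr\Sigma)$, and it is the polynomial ring on the $\P_m(G/K)$ for $[K]\in\Conj(G)$ and $m\ge1$.
\end{proposition}

\begin{proof}
The set $(G/K)^{\times m}$ is transitive with stabilizer $K\wr\Sigma_m$. Hence $b_\kappa$ is transitive with stabilizer $W_\kappa=\prod_jK_j\wr\Sigma_{m_j}$. From the definition, $\beta(W_\kappa)=\kappa$, so the $W_\kappa$ are pairwise nonconjugate. The $b_\kappa$ are thus distinct basis elements. They are also exactly the monomials in the $\P_m(G/K)$, so their span is a polynomial ring. This ring contains every $\P_n(x)$ by \eqref{eq:binom}. Conversely, $b_\kappa$ occurs in $\P_n(\coprod_jG/K_j)$ by \eqref{eq:sort}.
\end{proof}

The proof shows that the $b_\kappa$ are precisely the orbits of the sets $X^{\times n}$. For $n\ge1$ we have $X^{\times n}\amalg Y^{\times n}\subseteq(X\amalg Y)^{\times n}$. It follows that $\rA(G,n)$ is the Grothendieck group of the sets that embed in some $X^{\times n}$, which are called \emph{submissive} in \cite{CDMMRS}.

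\begin{corollary}\label{cor:universal}
For every family of power operations $P_n\colon A(G)\to R_n$, there is a unique graded ring map $\theta\colon\rA(G)\to R$ with $\theta\circ\P_n=P_n$ for all $n$.
\end{corollary}

\begin{proof}
On the polynomial generators we must, and may, set $\theta(\P_m(G/K))=P_m(G/K)$. Then $\theta(\P(-;t))$ and $P(-;t)$ are homomorphisms $A(G)\to1+tR[[t]]$ that agree on a basis.
\end{proof}

\begin{definition}\label{def:F}
If $F\colon A(H)\to A(G)$ is additive, then $(\P_n\circ F)_n$ is a family of power operations on $A(H)$. Let $\rF\colon\rA(H)\to\rA(G)$ be the unique graded ring map with $\rF\circ\P_n=\P_n\circ F$ for all $n$.
\end{definition}

\section{Characters}\label{sec:char}

By Proposition \ref{prop:basis}, the coefficients of the polynomials $E_n(\bx)$ lie in $\rA(G,n)$ and span it. By Proposition \ref{prop:count}, the mark of $a\in\rA(G,n)$ at $S$ therefore depends only on $\beta(S)$. Since $\beta(W_\kappa)=\kappa$, the map $\beta$ is surjective, and we can make the following definition.

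\begin{definition}
The \emph{character map} $\rchi\colon\rA(G,n)\to\Parks(G,n)$ is given by $\rchi(a)(\beta(S))=\chi(a)(S)$.
\end{definition}

In this notation, Proposition \ref{prop:count} says that
\begin{equation}\label{eq:key}
\rchi(E_n(\bx))\Big(\sum_j([K_j],m_j)\Big)=\prod_jp_{\bx}(K_j,m_j).
\end{equation}
Taking $s=1$ gives the character of the total power operation:
\begin{equation}\label{eq:charP}
\rchi(\P_n(x))\Big(\sum_j([K_j],m_j)\Big)=\prod_j\chi(x)(K_j).
\end{equation}

\begin{proposition}\label{prop:pullback}
The map $\rchi$ is injective and a rational isomorphism. Moreover, $\rA(G,n)$ is a subring of $A(G\wr\Sigma_n)$, and the square
\[
\begin{tikzcd}
\rA(G,n)\ar[r,hook]\ar[d,"\rchi"']&A(G\wr\Sigma_n)\ar[d,"\chi"]\\
\Parks(G,n)\ar[r,"\beta^*"]&\Marks(G\wr\Sigma_n)
\end{tikzcd}
\]
is a pullback of commutative rings.
\end{proposition}

\begin{proof}
The square commutes by definition, so $\rchi$ is injective because $\chi$ is. Its source and target are free of rank $|\Parts(G,n)|$, so it is a rational isomorphism.

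Suppose that $a\in A(G\wr\Sigma_n)$ has $\chi(a)=\beta^*f$. Then $a$ has the same marks as the element of $\Q\otimes\rA(G,n)$ with character $f$, and so equals it. Since $\rA(G,n)$ is spanned by part of the canonical basis, $a\in\rA(G,n)$. Thus the square is a pullback of abelian groups. As $\chi$ and $\beta^*$ are injective ring maps, it is also a pullback of rings.
\end{proof}

\section{The character of an induced map}\label{sec:main}

Fix an additive map $F\colon A(H)\to A(G)$ with matrix $M$ as in \eqref{eq:M}. By Proposition \ref{prop:pullback}, there is a unique linear map $\rF\colon\Parks(H,n,\Q)\to\Parks(G,n,\Q)$ with $\rF\circ\rchi=\rchi\circ\rF$.

\begin{theorem}\label{thm:main}
For $f\in\Parks(H,n,\Q)$ and $\kappa=\sum_{j=1}^r([K_j],m_j)\in\Parts(G,n)$,
\[
\rF(f)(\kappa)=\sum_{[L_1],\dots,[L_r]\in\Conj(H)}M^{K_1}_{L_1}\cdots M^{K_r}_{L_r}\;f\Big(\sum_{j=1}^r([L_j],m_j)\Big).
\]
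Equivalently, $\rF(f)(\kappa)=\sum_{\lambda\in\Parts(H,n)}\rM^\kappa_\lambda f(\lambda)$, where
\[
\rM^\kappa_\lambda=\sum_{\substack{[L_1],\dots,[L_r]\in\Conj(H)\\ \sum_j([L_j],m_j)=\lambda}}\ \prod_{j=1}^rM^{K_j}_{L_j}.
\]
\end{theorem}

\begin{proof}
Both sides are linear in $f$. The coefficients of the polynomials $\rchi(E_n(\bx))$, for lists $\bx$ in $A(H)$, span $\Parks(H,n,\Q)$. So it suffices to check the formula, coefficientwise, for $f=\rchi(E_n(\bx))$.

Put $F\bx=(Fx_1,\dots,Fx_s)$. Definition \ref{def:F} gives $\rF(E_n(\bx))=E_n(F\bx)$. Applying \eqref{eq:key}, then \eqref{eq:M}, then the distributive law, we get
\begin{align*}
\rF(f)(\kappa)=\prod_{j=1}^rp_{F\bx}(K_j,m_j)
&=\prod_{j=1}^r\ \sum_{[L]}M^{K_j}_L\,p_{\bx}(L,m_j)\\
&=\sum_{[L_1],\dots,[L_r]}M^{K_1}_{L_1}\cdots M^{K_r}_{L_r}\prod_{j=1}^rp_{\bx}(L_j,m_j).
\end{align*}
By \eqref{eq:key} for $H$, the last product is $f\big(\sum_j([L_j],m_j)\big)$.
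\end{proof}

The tuples indexing the sum for $\rM^\kappa_\lambda$ are the decorated compositions of $\lambda$ with sizes $(m_1,\dots,m_r)$, so this is the coefficient of \cite[Proposition 14.1]{CDMMRS}. It does not depend on how the parts of $\kappa$ are ordered, because it is a matrix entry of $\rF$.

\section{The transfer product on characters}\label{sec:star}

The introduction of \cite{CDMMRS} describes the character map by the square of Proposition \ref{prop:pullback}. The body of that paper defines it differently, and we now check that the two agree.

Write $\kappa_{K,m}$ for the multiplicity of $([K],m)$ in $\kappa$, and put $\kappa!=\prod_{[K],m}\kappa_{K,m}!$. Regard elements of $\bigoplus_n\Parks(G,n)$ as finitely supported functions on all decorated partitions, and set
\[
(f\star g)(\mu)=\sum_{\kappa+\lambda=\mu}\frac{\mu!}{\kappa!\,\lambda!}f(\kappa)g(\lambda).
\]
In \cite[Definition 8.5]{CDMMRS}, the character map is the unique graded ring map for this product that satisfies \eqref{eq:charP}. The following is therefore all that we need.

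\begin{proposition}
For $a,b\in\rA(G)$, we have $\rchi(a\star b)=\rchi(a)\star\rchi(b)$.
\end{proposition}

\begin{proof}
Put $E(\bx)=\sum_nE_n(\bx)$, and take lists $\bx$ and $\by$ with disjoint sets of variables. Their concatenation satisfies $E(\bx,\by)=E(\bx)\star E(\by)$ and $p_{\bx,\by}=p_{\bx}+p_{\by}$. By \eqref{eq:key} and the binomial theorem,
\begin{align*}
\rchi\big(E(\bx)\star E(\by)\big)(\mu)&=\prod_{[K],m}\big(p_{\bx}(K,m)+p_{\by}(K,m)\big)^{\mu_{K,m}}\\
&=\sum_{\kappa+\lambda=\mu}\frac{\mu!}{\kappa!\,\lambda!}\;\rchi(E(\bx))(\kappa)\;\rchi(E(\by))(\lambda).
\end{align*}
Comparing coefficients proves the claim when $a$ is a coefficient of $E(\bx)$ and $b$ is a coefficient of $E(\by)$. Such elements span $\rA(G)$.
\end{proof}

\section{Transfers and the Frobenius--Wielandt map}\label{sec:cases}

We end with the two applications highlighted in \cite{CDMMRS}, namely Proposition 16.6 and Corollary 18.2 of that paper.

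\begin{corollary}
Let $\Tr\colon A(G\wr\Sigma_n)\to A(\Sigma_n)$ be the transfer $Y\mapsto Y/G^{\times n}$. If $a\in\rA(G,n)$ and $S\subseteq\Sigma_n$ has orbits of sizes $m_1,\dots,m_r$ on $[n]$, then
\[
\chi(\Tr a)(S)=\frac1{|G|^r}\sum_{g_1,\dots,g_r\in G}\rchi(a)\Big(\sum_{j=1}^r([\langle g_j\rangle],m_j)\Big).
\]
\end{corollary}

\begin{proof}
Let $F\colon A(G)\to A(e)$ send a $G$-set to its set of orbits. Both $\rF$ and $\Tr$ send $b_\kappa$ to the quotient of $\Sigma_n$ by the image of $W_\kappa$, so they agree on $\rA(G,n)$. By Burnside's orbit counting lemma, $M^e_K$ is the proportion of elements $g\in G$ with $[\langle g\rangle]=[K]$. Now apply Theorem \ref{thm:main}.
\end{proof}

Let $C$ be the cyclic group of order $|G|$, and let $C_d$ be its subgroup of order $d$. By \cite[Theorem 1]{DSY}, there is a ring map $w\colon A(C)\to A(G)$ with $\chi(wx)(K)=\chi(x)(C_{|K|})$ for all $K\subseteq G$. Each row of its matrix has a single nonzero entry, equal to $1$. Theorem \ref{thm:main} thus gives
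\[
\mathring w(f)\Big(\sum_j([K_j],m_j)\Big)=f\Big(\sum_j([C_{|K_j|}],m_j)\Big).
\]

\begin{corollary}
The map $\mathring w$ extends to an additive map $w_n\colon A(C\wr\Sigma_n)\to A(G\wr\Sigma_n)$ with $w_n\circ\P_n=\P_n\circ w$.
\end{corollary}

\begin{proof}
Send $(C\wr\Sigma_n)/S$ to $\mathring w(b_{\beta(S)})$. Since $\beta(W_\kappa)=\kappa$, this agrees with $\mathring w$ on $\rA(C,n)$. That subring contains the image of $\P_n$, and $\mathring w\circ\P_n=\P_n\circ w$ by Definition \ref{def:F}.
\end{proof}

\begin{thebibliography}{CDM$^+$24}

\bibitem[CDM$^+$24]{CDMMRS}
N.~Cornelius, L.~Dominguez, D.~Mehrle, L.~Modi, M.~Rose, and N.~Stapleton,
\emph{On the image of the total power operation for Burnside rings}, arXiv:2405.06661, May 2024.

\bibitem[Dre71]{Dress}
A.~Dress, \emph{Operations in representation rings}, in: Representation theory of finite groups and related topics, Proc. Sympos. Pure Math. 21, Amer. Math. Soc., 1971, 39--45.

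\bibitem[DSY92]{DSY}
A.~Dress, C.~Siebeneicher, and T.~Yoshida, \emph{An application of Burnside rings in elementary finite group theory}, Adv. Math. 91 (1992), 27--44.

\bibitem[Fro00]{Frobenius}
G.~Frobenius, \emph{\"Uber die Charaktere der symmetrischen Gruppe}, Sitzungsber. K\"onigl. Preuss. Akad. Wiss. Berlin (1900), 516--534.

\bibitem[Mac95]{Macdonald}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MRS26]{MRS}
D.~Mehrle, M.~Rose, and N.~Stapleton, \emph{Partition functors and universal exponential relations}, arXiv:2609.28368, 2026.

\bibitem[P\'ol37]{Polya}
G.~P\'olya, \emph{Kombinatorische Anzahlbestimmungen f\"ur Gruppen, Graphen und chemische Verbindungen}, Acta Math. 68 (1937), 145--254.

\bibitem[tD79]{tomDieck}
T.~tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.

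\end{thebibliography}

\end{document}
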